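# Sextics of torus type with two $\mathbf E_6$ points: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Degtyarev's description of the moduli spaces and fundamental groups of plane sextics of torus type with two or more points of type $\mathbf E_6$. The curves are parameterized by quartic polynomials in one variable. Their braid monodromy is pulled back from a single family of cubic equations by a rational function of degree at most four.

## 1. Introduction

### 1.1. Principal results

A sextic $B\subset\mathbb P^2$ is of *torus type* if it has an equation $p^3+q^2=0$, with $p,q$ forms of degrees $2,3$. The pair $(p,q)$, up to the rescaling $(\tau^2p,\tau^3q)$, is a *torus structure*. Singular points at which $p=q=0$ are *inner*, and are listed in parentheses; the others are *outer*.

These curves go back to Zariski [Z], and Oka and Pho [OP1], [OP2] studied them systematically. Degtyarev [D1] settled the case of two or more points of type $\mathbf E_6$. We give a new proof of his two principal results, Theorems 1.1 and 1.2.

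**Table 1.** The ten sets of singularities

| Case | Inner points | Possible outer points |
|---|---|---|
| I | $(2\mathbf E_6\oplus2\mathbf A_2)$ | none, $\mathbf A_1$, $2\mathbf A_1$, $\mathbf A_2$, $\mathbf A_3$ |
| II | $(2\mathbf E_6\oplus\mathbf A_5)$ | none, $\mathbf A_1$, $\mathbf A_2$ |
| III | $(3\mathbf E_6)$ | none, $\mathbf A_1$ |

**Theorem 1.1.** *The sets of singularities of sextics of torus type with at least two $\mathbf E_6$ points are those of Table 1. For each of them other than $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$, the moduli space of such sextics is rational, hence nonempty and connected. Up to projective equivalence there are exactly two sextics with singularities $2\mathbf E_6\oplus\mathbf A_5\oplus\mathbf A_2$, and both are of torus type.*

We define three groups by the presentations of [D1]. The group $G_3$ has generators $\alpha,\beta,\bar\beta$ and relations

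$$\alpha\beta\alpha=\beta\alpha\beta,\qquad \alpha\bar\beta\alpha=\bar\beta\alpha\bar\beta,\qquad(\beta\bar\beta)^2=(\bar\beta\beta)^2,\tag{1a}$$

$$\alpha\bar\beta\beta\bar\beta\beta^{-1}\alpha\beta\bar\beta\beta\bar\beta^{-1}=1,\tag{1b}$$

$$\beta\alpha^{-1}\bar\beta\beta\bar\beta^{-1}\alpha\beta^{-1}=\bar\beta\alpha^{-1}\beta\bar\beta\beta^{-1}\alpha\bar\beta^{-1}.\tag{1c}$$

For the other two groups, abbreviate $h=\alpha\beta$, $\bar\alpha=h^{-1}\beta h$, $\bar\beta=h\alpha h^{-1}$. The group $G_2'$ has generators $\alpha,\beta$ and relations

$$(\alpha\beta)^3=(\beta\alpha)^3,\qquad\beta\bar\beta\beta=\bar\beta\beta\bar\beta,\tag{2a}$$

$$\alpha\bar\beta\beta\bar\alpha\beta\bar\beta=1,\tag{2b}$$

$$\alpha^{-1}\beta\bar\beta\beta^{-1}\alpha=\bar\alpha^{-1}\bar\beta\beta\bar\beta^{-1}\bar\alpha.\tag{2c}$$

The group $G_2''$ has generators $\alpha,\beta,\gamma,\bar\gamma$ and relations

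$$(\alpha\beta)^3=(\beta\alpha)^3,\qquad\gamma\bar\gamma\gamma^{-1}=\bar\beta,\qquad\gamma\bar\gamma\gamma=\bar\gamma\gamma\bar\gamma,\tag{3a}$$

$$h\bar\gamma h\gamma=1,\tag{3b}$$

$$\bar\gamma\gamma\bar\gamma^{-1}=\beta,\tag{3c}$$

$$\gamma\alpha\gamma^{-1}=\bar\gamma\bar\alpha\bar\gamma^{-1}.\tag{3d}$$

We write $\sigma_i$ for the Artin generators of the braid group $\mathbb B_n$.

**Theorem 1.2.** *For a sextic $B$ of torus type as in Table 1, the group $\pi_1(\mathbb P^2\smallsetminus B)$ is*

1. *$G_3$ for $(2\mathbf E_6\oplus2\mathbf A_2)\oplus\mathbf A_3$;*
2. *$G_0=\mathbb B_4/\sigma_2\sigma_1^2\sigma_2\sigma_3^2$ for $(3\mathbf E_6)\oplus\mathbf A_1$ and $(2\mathbf E_6\oplus2\mathbf A_2)\oplus2\mathbf A_1$;*
3. *$G_2'$ for one of the two curves with $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$, and $G_2''$ for the other;*
4. *$\mathbb B_3/(\sigma_1\sigma_2)^3$ in the remaining cases.*

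Several cases predate [D1]. The two curves in (3) appear in [OP1]. Their groups, and that of $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_1$, were computed by Eyral and Oka [EO]. The curves without outer points and $(3\mathbf E_6)\oplus\mathbf A_1$ are treated in [OP2]. Artal and Cogolludo [AC] later proved that $G_2'\cong G_2''$.

The proof in [D1] rests on the classification of stable symmetries of sextics [D3] and on the arithmetic theory of [D2]. It divides by a symmetry, computes four braid monodromies on four strands from real pictures, returns to the double covering, and finishes by perturbation. None of these steps is needed here. The only monodromy we compute directly is that of one real cubic over an interval; the rest comes from permutations of at most four letters.

Some of our tools are also due to Degtyarev. Projection from a triple point, with the resulting relation at infinity, is the method of [D4], [D5], [D7]. In [D5] the two curves in (3) are already distinguished by a marked fiber, although for their groups that paper refers to [D1]. Inducing trigonal curves of torus type from a universal curve is an idea of [D6]. The equation (2.2) is that of [D1] in other coordinates, and the splitting of the cubic $q=0$ is used in [AC] for the curves in (3). We prove what we need of all this. Our contribution is the reduction of both theorems to one quartic polynomial $D$ and the associated function $\varphi$.

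### 1.2. Contents of the paper

In §2 we derive a normal form and prove Theorem 1.1. In §3 we obtain one presentation valid for all the curves, and in §4 we evaluate it to prove Theorem 1.2. Apart from textbook facts, we use only the Zariski–van Kampen theorem and the topological triviality of connected equisingular families.

## 2. The normal form

### 2.1. Equations

A polynomial $D(u)$ of degree $4$ with $D(0)=1$ can be written uniquely as

$$D=a^3-u^2g,\qquad a=1+ru,\qquad\deg g=2,\tag{2.1}$$

where $r=D'(0)/3$. Let $B_D$ be the sextic with affine equation $p^3+q^2=0$, where

$$p=uv-\tfrac4{27}g(u),\qquad q=rp+v.\tag{2.2}$$

**Lemma 2.1.** *The curve $B_D$ meets the line at infinity at two points, both of type $\mathbf E_6$. Conversely, a sextic $B$ of torus type with two $\mathbf E_6$ points $P,Q$ has a unique torus structure and is projectively equivalent to some $B_D$. If $B$ has no third $\mathbf E_6$ point, then $D$ is determined exactly up to the substitutions $u\mapsto\tau u$, $\tau\ne0$.*

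*Proof.* We begin with the converse. The line $L=PQ$ is not a component of $B$, since an $\mathbf E_6$ germ is irreducible. So $p^3+q^2$ restricts to $(\xi\eta)^3$ in suitable coordinates on $L$, and on $L$ we have

$$q^2=\prod_{\epsilon^3=1}(\xi\eta-\epsilon p).$$

Suppose that $p|_L$ is not a multiple of $\xi\eta$. Then the three factors are distinct members of a pencil. If the pencil has no base point, all three are squares, which is impossible because the discriminant is a nonzero quadratic form on the pencil. If it has a base point, the three residual zeros are distinct, and one of them is a simple zero of $q^2$. This is also impossible.

Thus $p$ and $q$ vanish at $P$ and $Q$. These are triple points of $B$, so the cubic $q=0$ is singular at both. It therefore consists of $L$ and a conic through $P,Q$, and $p|_L$ has simple zeros at $P,Q$. If $\zeta=0$ is the equation of $L$, we obtain

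$$q=\zeta(rp+\zeta v)$$

with $r$ a constant and $v$ a linear form.

Near $P$, use $p,\zeta$ as coordinates of weights $\frac13,\frac14$. The equation of $B$ is $p^3+v(P)^2\zeta^4$ plus terms of weight greater than $1$. Hence $P$ is of type $\mathbf E_6$ if and only if $v(P)\ne0$, and likewise for $Q$. This also proves the first assertion of the lemma.

Set $\zeta=1$ and complete $v$ to affine coordinates $(u,v)$ such that the lines $u=\mathrm{const}$ pass through $P$. Then $p$ is linear in $v$. The coefficient of $v$ is a nonconstant affine function of $u$, which we take as the new $u$. This gives (2.2), with $\deg g=2$ because $v(Q)\neq0$.

The resulting $D$ depends only on $p,q,P$. The affine involution exchanging the two solutions $u$ of $p(u,v)=\mathrm{const}$ preserves $p,q$ and exchanges $P,Q$, so the choice between $P$ and $Q$ is immaterial. Rescaling $(p,q)$ replaces $D(u)$ with $D(\tau u)$.

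Finally, let $(p',q')$ be another torus structure, scaled so that $p'^3+q'^2=p^3+q^2$ and $p'|_L=p|_L$. Both conics are tangent to $B$ at $P$ and $Q$, so $p'=p+\lambda$ in the affine plane, with $\lambda$ constant. If $\lambda\ne0$, then

$$(q-q')(q+q')=3\lambda(p-\lambda_1)(p-\lambda_2),\qquad\lambda_1\ne\lambda_2.$$

At most one conic $p=\mathrm{const}$ is reducible, and $\deg(q\pm q')\le2$. Hence $q\pm q'$ are affine functions of $p$, contrary to (2.2). So $p'=p$ and $q'=\pm q$. ∎

### 2.2. Singular points

Put $b=\frac4{27}u^2g$ and $w=u^2p=u^3v-b$. Off the line $u=0$, the pair $(u,w)$ is a coordinate system, and

$$u^6(p^3+q^2)=F(u,w):=w^3+(aw+b)^2,\qquad\operatorname{disc}_wF=4b^3D.\tag{2.3}$$

Moreover, $F(u,a^2w)=a^6F_{\varphi(u)}(w)$, where

$$F_c(w)=w^3+\bigl(w+\tfrac4{27}c\bigr)^2,\qquad\varphi=\frac{u^2g}{a^3}=1-\frac D{a^3}.\tag{2.4}$$

Note that

$$F_0=w^2(w+1),\qquad F_1=\bigl(w+\tfrac19\bigr)\bigl(w+\tfrac49\bigr)^2.\tag{2.5}$$

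**Lemma 2.2.** *The affine singular points of $B_D$ are the following:*

- *an inner $\mathbf A_2$ for each simple root of $g$;*
- *for a double root $u_0$ of $g$, an inner $\mathbf A_5$ if $a(u_0)\ne0$, and an inner $\mathbf E_6$ if $a(u_0)=0$;*
- *an outer $\mathbf A_{n-1}$ for each root of $D$ of multiplicity $n\ge2$ at which $a\ne0$.*

*Proof.* The inner points are $(u_0,0)$ with $g(u_0)=0$. The functions $p,q,u-u_0$ generate the maximal ideal there, and $uq=ap+\frac4{27}g$. At a simple root, $p,q$ are therefore local coordinates. At a double root with $a(u_0)\neq0$, eliminating $p$ gives the principal part $q^2+\mathrm{const}\cdot(u-u_0)^6$. If $a(u_0)=0$, then $u_0\ne0$, and eliminating $q$ gives $p^3+\mathrm{const}\cdot(u-u_0)^4$. Both constants are nonzero.

There are no outer points on $u=0$, where $\partial_v(p^3+q^2)=2q$. There are none over the other roots of $b$, where the only multiple root of $F$ is $w=0$. By (2.3), it remains to consider the roots of $D$ with $a\ne0$. There exactly two roots of $F$ collide, by (2.5), so the curve has local equation $\tilde w^2=D(u)$. ∎

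### 2.3. A criterion for torus type

The next lemma is deduced from [D2] in [D1], and from the Alexander polynomial in [AC]. We use instead a torsion divisor class, a familiar device in the study of Zariski pairs (see [ABST]).

**Lemma 2.3.** *Every sextic $B$ with singularities $2\mathbf E_6\oplus\mathbf A_5\oplus\mathbf A_2$ is of torus type.*

*Proof.* A component through an $\mathbf E_6$ point has degree at least $4$. So one component contains both such points $P,Q$. It meets $L=PQ$ six times, hence equals $B$.

Normalize $B$ at $P$, $Q$ and the $\mathbf A_5$ point $R$, and let $R_1,R_2$ be the points over $R$. The resulting curve $C$ has arithmetic genus $1$ and a cusp. Thus $K_C\sim0$, and $\operatorname{Pic}^0C\cong\mathbb C$ has no torsion. By adjunction,

$$K_C\sim3(3P+3Q)-6P-6Q-3R_1-3R_2=3(P+Q-R_1-R_2).$$

Hence some function $\theta$ on $C$ has divisor $R_1+R_2-P-Q$.

Take affine coordinates $u,v$ with $L$ at infinity and the axes passing through $P,Q$. The span $V$ of $1,u,v,uv$ embeds in $H^0(C,3P+3Q)$. The two branches at $R$ are tangent, so vanishing on $2R_1+2R_2$ imposes at most two conditions on $V$. Therefore $V$ contains the two-dimensional space $H^0(C,3P+3Q-2R_1-2R_2)$.

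In particular, $-\theta^2$ and $\theta^3$ are restrictions of polynomials $p,q\in V$. Then $p^3+q^2$ vanishes on $B$ and has degree at most $6$. It is nonzero, since $\deg q\in\{1,2\}$ is not divisible by $3$. ∎

### 2.4. Proof of Theorem 1.1

By the three lemmas, it suffices to sort the polynomials $D$ up to $u\mapsto\tau u$.

*Case I: $g$ has simple roots.* A common root of $a$ and $D$ is then simple for $D$. So the five partitions of $4$, as root multiplicities of $D$, give the first row of Table 1.

For a given partition, write $D=\prod D_n^n$ with $D_n$ squarefree, pairwise coprime, and $D_n(0)=1$. The coefficients of the $D_n$ range over an open subset of an affine space. Where $r\neq0$, we remove the scaling by the linear condition $r=1$. The moduli space is thus rational, provided that it is nonempty. Now $D=(1+3u)^4$ has

$$a=1+4u,\qquad g=-(6+44u+81u^2),\tag{2.6}$$

and this $g$ has simple roots. Every partition occurs arbitrarily close to this $D$.

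*Case II: $g=g_1^2$, with $g_1$ not proportional to $a$.* Here $a$ and $D$ are coprime, and $D$ is not a square. Indeed, $D=d^2$ would give $a^3=(d+iug_1)(d-iug_1)$. These factors have degree at most $2$, so they would be both constant (if $r=0$) or both divisible by $a$ (if $r\neq0$). Their difference $2iug_1$ excludes both possibilities. So $D$ has at most one multiple root, of multiplicity $2$ or $3$.

If there is such a root, remove the scaling by placing it at $u=1$. Then $g_1$ is the first-order Taylor polynomial at $1$ of a branch of $a^{3/2}/u$, that is,

$$g=\tfrac14(1+r)\bigl((r-2)u+r+4\bigr)^2,\qquad r\ne-1,\pm2.$$

The root is triple if and only if $(a^{3/2}/u)''$ vanishes at $1$, which means $r^2-4r-8=0$. This gives two curves with an outer $\mathbf A_2$ and a rational one-parameter family with an outer $\mathbf A_1$.

The remaining curves form a dense open subset of the irreducible threefold of pairs $(r,g_1^2)$. Its slice $r=1$ is a quadratic cone, hence rational.

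*Case III: $g=\kappa a^2$, with $\kappa r\ne0$.* Scale to $r=1$. Then $D=a^2(1+u-\kappa u^2)$, so there is an outer point, a node, exactly when $\kappa=-\frac14$. The other values of $\kappa$ cover the moduli space of $(3\mathbf E_6)$, which is rational by Lüroth's theorem. ∎

**Remark 2.4.** Each family contains a curve with $r\ne0$, $g(0)\ne0$ and, except in Case III, $g$ coprime to $a$. This follows from (2.6) and the formulas in Cases II and III. Since the group is constant in a connected equisingular family, *we consider only such curves from now on*.

Then $\varphi$ has a double zero at $0$ and a simple pole at $\infty$. In Cases I and II it has degree $4$ and a triple pole at $-1/r$. In Case III, $\varphi=\kappa u^2/(1+u)$.

## 3. Van Kampen's method

### 3.1. Preliminary definitions

The group $\mathbb B_3$ acts from the right on triples $T=(x,y,z)$ of elements of any group:

$$T\sigma_1=(y,\,y^{-1}xy,\,z),\qquad T\sigma_2=(x,\,z,\,z^{-1}yz).$$

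The product $\rho=xyz$ is invariant, and the central braid $\Delta^2=(\sigma_1\sigma_2)^3$ takes $T$ to $\rho^{-1}T\rho$. The triple is fixed by $\sigma_1^n$ if and only if $xyx\cdots=yxy\cdots$, with $n$ letters on each side. The same holds for $\sigma_2^n$ and $y,z$. We write $x^\rho=\rho^{-1}x\rho$, and put

$$s=\sigma_1^3,\qquad t=\sigma_2,\qquad e=st=\sigma_1(\sigma_1\sigma_2)^2\sigma_1^{-1},\qquad A=\langle s,t\rangle\subset\mathbb B_3.$$

Thus $e^3=\Delta^4$.

### 3.2. The braid monodromy

The discriminant of $F_c$ is a positive multiple of $c^3(1-c)$. So for $0<c<1$ the roots are real and distinct; number them in decreasing order. By (2.5), the first two collide at $c=0$ and the last two at $c=1$.

Let $\mathsf s,\mathsf t$ be the loops based at $\frac12$ that follow the real axis and go counterclockwise around $0,1$, respectively. The orders of vanishing of the discriminant show that their braids are $s$ and $t$. The loop $\mathsf e=\mathsf s\mathsf t$ is homotopic to a large circle.

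Let $U=\varphi^{-1}(\mathbb C\smallsetminus\{0,1\})$, with a base point over $\frac12$. By (2.4), the roots of $F$ are those of $F_{\varphi(u)}$ multiplied by $a^2$. Hence the braid monodromy of $F$ along a loop $\ell$ in $U$ is

$$m(\ell)=W(s,t)\,\Delta^{4\nu},\tag{3.1}$$

where $\varphi_*\ell=W(\mathsf s,\mathsf t)$ and $\nu$ is the winding number of $\ell$ about $-1/r$.

Let $M\subset A$ be the image of $m$. Up to conjugation in $A$, formula (3.1) gives these braids:

- $s^n$ about an $n$-fold zero of $\varphi$;
- $t^n$ about an $n$-fold zero of $\varphi-1$;
- about $-1/r$, the braid $e^{-3}\Delta^4=1$ in Cases I and II, and $e^{-1}\Delta^4=e^2$ in Case III;
- $e\Delta^4=e^4$ along a large circle.

### 3.3. The relation at infinity

**Proposition 3.1.** *Let the base point be joined to $u=0$ by a lift of the segment $[0,\frac12]$. Then*

$$\pi_1(\mathbb P^2\smallsetminus B)=\bigl\langle x,y,z\bigm|T\text{ is fixed by }M,\ \ \rho^4=(xy)^3\bigr\rangle,$$

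*and in this group $T$ is fixed by $e^6$. One may replace $M$ with any subgroup $M'$ such that $M=\langle M',s^2\rangle$ and $M's^2M'$ contains a conjugate of $e^4$.*

*Proof.* Let $\ell_0$ be the lasso about $0$ along the given lift, so that $m(\ell_0)=s^2$. Complete it to a geometric basis $\ell_0,\dots,\ell_N$ of $\pi_1(U)$, and let $M_0=\langle m(\ell_1),\dots,m(\ell_N)\rangle$.

Let $T=(x,y,z)$ be the standard counterclockwise meridians in the base fiber, and let $\delta$ be the lift of $\ell_0$ to a constant section with $|w|\gg0$. Since $F$ is monic in $w$, the Zariski–van Kampen theorem [vK] gives

$$\pi_1\{u\ne0,\ F\ne0\}=\bigl\langle x,y,z,\delta\bigm|T\text{ is fixed by }M_0,\ \ \delta T\delta^{-1}=Ts^2\bigr\rangle.$$

This space is $\mathbb P^2\smallsetminus B$ with the lines $u=0$ and $L$ removed. Restoring the lines kills one meridian of each.

A meridian of $u=0$ is the circle $|u|=\epsilon$, $v=\mathrm{const}\gg0$. As $u\to0$, one root of $F$ tends to $-1$. The other two, which are enclosed by $xy$, have bounded $v$-coordinates. Since $w+b=u^3v$, the meridian turns three times around this pair and not around the third root. Its class is $\delta(xy)^3$.

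A meridian of $L$ is a large circle in a generic line $v=\lambda u$. On it $w\sim\mathrm{const}\cdot u^4$, whereas the roots of $F$ are $O(|u|^{8/3})$. The lifts of $\ell_1,\dots,\ell_N$ bound disks in the section, so the class of this meridian is $\delta\rho^4$, up to inversion.

Thus $\delta^{-1}=(xy)^3=\rho^4$. The last equality alone implies that $z=(xy)^{-1}\rho$ commutes with $\rho^4$, and hence that

$$Ts^2=\rho^{-4}T\rho^4=T\Delta^8.\tag{3.2}$$

So the relation involving $\delta$ is redundant, and we have the stated presentation with $M_0$ in place of $M$.

Now let $M'$ be as in the statement; $M_0$ is one such subgroup. Suppose that $T$ is fixed by $M'$ and $\rho^4=(xy)^3$. By (3.2), $T$ is fixed by a conjugate of $e^4\Delta^{-8}=e^{-2}$. It is then fixed by the cube of this conjugate, which is $e^{-6}=\Delta^{-8}$. By (3.2) again, it is fixed by $s^2$, and hence by $M$. ∎

Since $xy=\rho z^{-1}$, the *relation at infinity* $\rho^4=(xy)^3$ can also be written as

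$$z\cdot z^{\rho}\cdot z^{\rho^2}\cdot\rho=1.\tag{3.3}$$

## 4. The fundamental group

### 4.1. The two quotients of braid groups

**Lemma 4.1.** *Let $n\in\{1,2\}$ divide the multiplicities of all zeros of $\varphi-1$. With the base point as in Proposition 3.1, assume that $t^n,e^4\in M$. Then the group is $\mathbb B_3/(\sigma_1\sigma_2)^3$ if $n=1$, and $G_0$ if $n=2$.*

*Proof.* By Proposition 3.1, $T$ is fixed by $t^n$ and $e^2$. Put $(x_1,x_2,x_3)=T\sigma_1$, so that $x_1=y$ and $x_3=z$. Invariance under $t^n$ means $x_1=x_3$ if $n=1$, and $[x_1,x_3]=1$ if $n=2$.

The braid $\sigma_1\sigma_2$ takes $(x_1,x_2,x_3)$ to $(x_2,x_3,x_1^\rho)$. Hence invariance of $T$ under $e^2=\sigma_1(\sigma_1\sigma_2)^4\sigma_1^{-1}$ means $x_1=x_2^\rho$ and $x_2=x_3^\rho$. As $x_1$ and $x_3$ commute, these relations are

$$x_1x_2x_1=x_2x_1x_2,\qquad x_2x_3x_2=x_3x_2x_3.$$

Conversely, the relations found make $T$ invariant under $s$, $t^n$, $e^2$, and $tst^{-1}=s^{-1}e^2t^{-2}$. These braids generate the subgroup $\langle s,tst^{-1},t^n\rangle$, which is normal in $A$ and so contains $M$ by the list in §3.2.

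The group is therefore $\mathbb B_4$ modulo $(\sigma_1\sigma_2\sigma_3)^4=(\sigma_1\sigma_2)^3$, with $\sigma_1=\sigma_3$ added if $n=1$. The standard identities

$$(\sigma_1\sigma_2\sigma_3)^4=(\sigma_1\sigma_2)^3\,\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3,\qquad(\sigma_2\sigma_1^2)^2=(\sigma_1\sigma_2)^3$$

complete the proof. ∎

### 4.2. The seven families of positive dimension

For these families, $\varphi$ has a critical value other than $0,1,\infty$. In Case III this value is $-4\kappa$. In Cases I and II the total ramification is $6$. The poles contribute $2$, the zeros contribute $1$ or $2$, respectively, and the points over $1$ contribute the total Milnor number of the outer points. The sum reaches $6$ only for an outer $\mathbf A_3$ in Case I and an outer $\mathbf A_2$ in Case II.

We claim that $\varphi_*\colon\pi_1(U)\to\pi_1(\mathbb C\smallsetminus\{0,1\})$ is onto. Otherwise $\varphi$ factors through a nontrivial unramified covering of $\mathbb C\smallsetminus\{0,1\}$. Because of the extra critical value, that covering has degree less than $\deg\varphi$. Then $\varphi$ is a composition of two maps of degree $2$, which its triple pole excludes.

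By (3.1), $A$ is now generated by $M$ and the central element $\Delta^4$. Hence $M$ is normal in $A$ and contains every braid listed in §3.2. Lemma 4.1 applies with $n=2$ to $(2\mathbf E_6\oplus2\mathbf A_2)\oplus2\mathbf A_1$. It applies with $n=1$ to the other six families, where $\varphi-1$ has a simple zero.

### 4.3. The set of singularities $(3\mathbf E_6)\oplus\mathbf A_1$

Here $\varphi$ is a double covering ramified over $0$ and $1$. The loop $\mathsf t^2$ lifts to a lasso, and $\mathsf e$ lifts to a loop about one of the two poles. So $M$ contains $t^2$ and one of the braids $e\Delta^4=e^4$, $e\Delta^{-4}=e^{-2}$. Lemma 4.1 gives $G_0$.

### 4.4. The monodromy of the last three curves

For these curves $\varphi$ is a four-sheeted unramified covering of $\mathbb C\smallsetminus\{0,1\}$. Loops act from the right on the sheets, that is, on the points over $\frac12$.

The loop $\mathsf e$ fixes exactly one sheet, corresponding to the simple pole $\infty$; call it $1$. The cycle types of $\mathsf s,\mathsf t$ are $(2,1,1),(4)$ in Case I and $(2,2),(3,1)$ in Case II. In each case one of them has no fixed point, so both move sheet $1$. Up to numbering, this forces

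$$\text{I:}\ \ \mathsf s=(0\,1),\ \ \mathsf t=(0\,1\,2\,3);\qquad\qquad\text{II:}\ \ \mathsf s=(0\,1)(2\,3),\ \ \mathsf t=(0\,1\,2).$$

Apply Schreier's lemma with the transversal $\{1,\mathsf s,\mathsf t,\mathsf t^2\}$ in Case I and $\{1,\mathsf s,\mathsf t,\mathsf t\mathsf s\}$ in Case II. It shows that $\pi_1(U)$, based at sheet $1$, is generated by the lift of $\mathsf e$, whose braid is $e^4$, and four lassos, whose braids are

$$\text{I:}\ \ s^2,\ \ tst^{-1},\ \ t^2st^{-2},\ \ t^4;\qquad\quad\text{II:}\ \ s^2,\ \ (ts)t(ts)^{-1},\ \ ts^2t^{-1},\ \ t^3.$$

In both cases the product of the four braids is $se^3t=e^4$. So they generate $M$, and by Proposition 3.1 the one belonging to $u=0$ can be omitted.

Moving the base point to sheet $2$ replaces $M$ with $t^{-1}Mt$. Accordingly, write $T_1$ for the triple at sheet $1$ and $T_2=T_1t$ for that at sheet $2$. The third entry of $T_1$ is the second entry of $T_2$.

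The point $u=0$ corresponds to a transposition in $\mathsf s$. In Case II, *the two curves correspond to different transpositions*. Otherwise their functions $\varphi$ would differ by a Möbius transformation fixing $0$ and $\infty$. Their polynomials $D$ would then differ by a scaling of $u$, and the curves would be equivalent.

### 4.5. The set of singularities $(2\mathbf E_6\oplus2\mathbf A_2)\oplus\mathbf A_3$

Use sheet $1$, omit $s^2$, and write $T_2=(\alpha,\beta,\bar\beta)$. The remaining braids say that $T_2$ and $T_2t$ are fixed by $s$, and that $T_2$ is fixed by $t^4$. These are the relations (1a). With $\rho=\alpha\beta\bar\beta$, they give

$$\beta^\rho=\bar\beta^{-1}\alpha\bar\beta=\alpha\bar\beta\alpha^{-1},\qquad\beta^{\rho^2}=(\beta\bar\beta)^{-1}\bar\beta(\beta\bar\beta)=\beta\bar\beta\beta^{-1}.$$

So (3.3), with $z=\beta$, reads $\beta\bar\beta^{-1}\alpha\bar\beta\beta\bar\beta\beta^{-1}\alpha\beta\bar\beta=1$. This is a cyclic permutation of (1b).

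It remains to see that (1c) is redundant. By (1b), we have $\beta\bar\beta\beta^{-1}\alpha=\bar\beta^{-1}\alpha^{-1}\bar\beta(\beta\bar\beta\beta)^{-1}$. So the right side of (1c) equals

$$\bar\beta\,\alpha^{-1}\bar\beta^{-1}\alpha^{-1}\,\bar\beta\,(\bar\beta\beta)^{-2}=\alpha^{-1}(\bar\beta\beta)^{-2}.$$

Relations (1a) and (1b) are symmetric in $\beta,\bar\beta$. The left side therefore equals $\alpha^{-1}(\beta\bar\beta)^{-2}$, which is the same element. The group is $G_3$.

### 4.6. The set of singularities $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$: the transposition $(0\,1)$

Use sheet $1$, omit $s^2$, and let $\alpha,\beta$ be the first two entries of $T_2$. Invariance of $T_2$ under $s^2$ means $(\alpha\beta)^3=(\beta\alpha)^3$. The first two entries of $T_2s$ are then

$$h^{-1}\beta h=\bar\alpha,\qquad h^{-2}\alpha h^2=\bar\beta;$$

in particular, $\bar\alpha\bar\beta=h$. Invariance of $T_2s$ under $t$ says that the third entry of $T_2$ is $\bar\beta$. Invariance of $T_2$ under $t^3$ completes (2a).

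Now $\rho=h\bar\beta$, and

$$\beta^\rho=\bar\beta^{-1}\bar\alpha\bar\beta=\alpha\beta\alpha^{-1},\qquad\beta^{\rho^2}=\bar\beta^{-1}\beta\bar\beta.$$

So (3.3) reads $\beta\bar\beta^{-1}\bar\alpha\beta\bar\beta\alpha\beta\bar\beta=1$. After a cyclic permutation and the substitution $\beta\bar\beta\beta\bar\beta^{-1}=\bar\beta\beta$, this is (2b).

By (2b), the elements $\beta\bar\beta\alpha$ and $\bar\beta\beta\bar\alpha$ are mutually inverse. Since $h\alpha=\bar\beta h$ and $h\bar\alpha=\beta h$, the two sides of (2c) are

$$\alpha^{-1}\bar\beta^{-1}\cdot\beta\bar\beta\alpha=(\bar\beta\beta\bar\beta h)^{-1},\qquad\bar\alpha^{-1}\beta^{-1}\cdot\bar\beta\beta\bar\alpha=(\beta\bar\beta\beta h)^{-1}.$$

They agree by (2a). So (2c) is redundant, and the group is $G_2'$.

### 4.7. The set of singularities $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$: the transposition $(2\,3)$

Use sheet $2$, omit the invariance of $T_2$ under $s^2$, and write $T_1=(\alpha,\beta,\gamma)s$. Invariance of $T_1$ under $s^2$ means $(\alpha\beta)^3=(\beta\alpha)^3$. Then

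$$T_1=(\bar\alpha,\bar\beta,\gamma),\qquad T_2=(\bar\alpha,\gamma,\bar\gamma),\qquad\text{where }\bar\gamma=\gamma^{-1}\bar\beta\gamma.$$

Invariance of $T_2$ under $t^3$ completes (3a).

Put $k=\bar\alpha\gamma$, so that $\rho=h\gamma=k\bar\gamma$. Two relations remain. The relation at infinity is $k^3=\rho^4$. Invariance of $T_2s$ under $t$ is $\bar\gamma=k^{-2}\bar\alpha k^2$, that is, $\gamma\rho=k^2$. Given the former relation, the latter is equivalent to $\gamma=\bar\gamma\rho^2$, which is (3b).

Next, assume only (3a) and (3b). Then $h=\rho\gamma^{-1}=\rho^{-2}k$, and

$$\beta=h\bar\alpha h^{-1}=\rho^{-2}k^2\rho^{-1},\qquad\bar\gamma\gamma\bar\gamma^{-1}=\gamma^{-1}\bar\gamma\gamma=\rho^{-2}k^{-1}\rho^3.$$

So the relation $k^3=\rho^4$ is equivalent to (3c).

Finally, multiply both sides of (3d) on the right by $\gamma\bar\gamma\gamma=\bar\gamma\gamma\bar\gamma$. The left side becomes $\gamma\alpha\bar\gamma\gamma=\gamma h\bar\gamma$, by (3c). The right side becomes $\bar\gamma\rho=\bar\gamma h\gamma$. Both equal $h^{-1}$, by (3b). So (3d) is redundant, and the group is $G_2''$.

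This completes the proof of Theorem 1.2. ∎
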